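# A short proof of the classification of Ockham algebras with finitely many relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davey, Nguyen and Pitkethly classified the finite Ockham algebras that have only finitely many compatible relations up to interdefinability by conjunctions of atomic formulas. We give a short elementary proof of their theorem. One construction, a path with a marked end, handles all eight forbidden divisors. Finiteness follows from a parity argument and two explicit ways of identifying variables. The only external result used is the standard representation of finite Ockham algebras, in terms of which the theorem is stated.

## 1. The theorem

### Relations

Let $\mathbf A$ be a finite algebra. A *compatible relation* on $\mathbf A$ is a non-empty subuniverse $r$ of $\mathbf A^I$, where $I$ is a non-empty finite set. A formula in the variables $x_i$ $(i\in I)$ is *valid on $r$* if every tuple in $r$ satisfies it.

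For a $k$-ary relation $s$, an *$s$-atom* is a formula $s(x_{i_1},\dots,x_{i_k})$, with repeated variables allowed. We say that $r$ is *definable from $s$* if it is the solution set of a conjunction of $s$-atoms and equalities between variables. Two relations are *equivalent* if each is definable from the other. The algebra $\mathbf A$ *admits only finitely many relations* if its compatible relations fall into finitely many equivalence classes.

### Ockham algebras

An *Ockham algebra* is a bounded distributive lattice with a unary operation $f$ that interchanges $0$ and $1$ and satisfies De Morgan's laws. A finite *Ockham space* is a finite ordered set $X$ with an order-reversing map $g\colon X\to X$. The order-preserving maps $a\colon X\to\{0,1\}$ form an Ockham algebra $K(X)$, with pointwise lattice operations and
$$f(a)=1-a\circ g.$$
Every finite Ockham algebra is isomorphic to $K(X)$ for a finite Ockham space $X$, unique up to isomorphism, called its *dual space* (Urquhart [4]). The algebra is non-trivial exactly when $X\neq\varnothing$.

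A *morphism* of Ockham spaces is an order-preserving map that commutes with $g$. A space $Y$ is a *divisor* of $X$ if some $g$-closed subset of $X$, with the induced order, has a morphism onto $Y$. We write $X^\partial$ for $X$ with its order reversed.

The theorem involves two families of spaces.

- $C_m$ is an $m$-element antichain on which $g$ is a single cycle.
- $D_m$ is the set $\{0,1,\dots,m\}$, whose only strict comparability is $0<m$, with $g(u)=u+1$ for $u\ne m$ and $g(m)=1$.

It also involves eight *obstacles*: the six spaces below, together with $Y_4^\partial$ and $Y_6^\partial$.

| Space | Order | $g(0),g(1),\dots$ |
|---|---|---|
| $Y_1$ | antichain $\{0,1\}$ | $0,1$ |
| $Y_2$ | antichain $\{0,1\}$ | $1,1$ |
| $Y_3$ | $0<1$ | $1,0$ |
| $Y_4$ | $0<1<2$ | $2,2,2$ |
| $Y_5$ | $0<1<2$ | $1,1,1$ |
| $Y_6$ | $0<1<2$ | $1,1,0$ |

**Theorem** (Davey, Nguyen and Pitkethly [2]). *Let $\mathbf A$ be a non-trivial finite Ockham algebra with dual space $X$. The following are equivalent.*

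1. *$\mathbf A$ admits only finitely many relations.*
2. *$X$ is isomorphic to $C_m$, $D_m$ or $D_m^\partial$ for some odd $m$.*
3. *None of the eight obstacles is a divisor of $X$.*

All three conditions are unchanged when $X$ is replaced by $X^\partial$. For (2) and (3), both lists are closed under order reversal, up to isomorphism. For (1), the bijection $a\mapsto 1-a$ from $K(X)$ to $K(X^\partial)$ commutes with $f$ and interchanges $\vee$ with $\wedge$ and $0$ with $1$. It therefore matches up the compatible relations of the two algebras.

### Previous work and what is new

Davey and Pitkethly [3] introduced the finiteness condition and settled it for Boolean algebras and for lattices. To my knowledge, the proof in [2] is the only previous proof of the theorem. The contribution here is a simpler proof of its two substantial implications.

**Infinitely many relations, (1)⇒(3).** Up to symmetry, [2] treats the obstacles by four different arguments. It quotes results of [3] for $Y_1$ and for $Y_4$. It uses crowns for $Y_2$ and $Y_3$, and fences with an additional quasi-order for $Y_5$ and $Y_6$. It then applies a transfer lemma from [3]. Lemma 1 below replaces all of these. The idea of comparing distances comes from [2, Section 6]. The new point is that a single marked path works in every case.

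**Finitely many relations, (2)⇒(1).** The proof in [2, Section 5] obtains a strong natural duality by the piggyback method and axiomatises the dual class. It then reduces order components to eight normal forms, using a five-case construction, a four-case verification and definability criteria from [3]. We need neither the natural duality nor the normal forms. We read off defining constraints directly (Lemma 3) and show that a violated constraint survives identifying all but boundedly many variables (Lemma 4). Our constraints correspond to the operation and order of the alter ego in [2]. The reduction to direct factors has a counterpart in [2, Lemma 2.4].

The combinatorial implication (3)⇒(2) is a condensed version of the argument in [2], included for completeness. No result of [2] or [3] is assumed.

## 2. One path for all obstacles: (1)⇒(3)

For binary relations $\alpha$ and $\beta$, let $\alpha\circ\beta$ be the set of pairs $(c,d)$ such that $c\mathrel\alpha w\mathrel\beta d$ for some $w$.

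**Lemma 1.** *Let $\mathbf B$ be a homomorphic image of a subalgebra of a finite algebra $\mathbf A$. Suppose that $\mathbf B$ has a subuniverse $s$ and reflexive compatible binary relations $\alpha,\beta$ such that*

- *(a) $p\mathrel\alpha q$ for some $p\in s$ and $q\notin s$;*
- *(b) some $E\subseteq s$ satisfies $E^2\subseteq\alpha\circ\beta$, $E^2\not\subseteq\alpha$ and $E^2\not\subseteq\beta$.*

*Then $\mathbf A$ admits infinitely many relations.*

*Proof.* The hypotheses are preserved by taking preimages under a surjective homomorphism. So we may assume that $\mathbf B$ is a subalgebra of $\mathbf A$. For odd $n$, define a compatible relation on $\mathbf A$ by
$$r_n=\{(x_0,\dots,x_n): x_0\in s,\ \ x_0\mathrel\alpha x_1\mathrel\beta x_2\mathrel\alpha\cdots\mathrel\alpha x_n\}.$$
We make three observations.

(i) *If $x_i\in s$ is valid on $r_n$, then $i=0$.* Indeed, $(p,q,\dots,q)\in r_n$.

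(ii) *If $x_i=x_n$ is valid on $r_n$, then $i=n$.* Indeed, $(p,\dots,p,q)\in r_n$.

(iii) *If $x_i\mathrel\alpha x_j$ or $x_i\mathrel\beta x_j$ is valid on $r_n$, then $|i-j|\le2$.* Otherwise, some odd position lies strictly between $i$ and $j$. For any $c,d\in E$, condition (b) gives a tuple $(c,\dots,c,w,d,\dots,d)\in r_n$ with $w$ in that position. Thus $(x_i,x_j)$ takes every value in $E^2$, which is contained in neither $\alpha$ nor $\beta$.

Suppose that $r_n$ is definable from $r_k$, where $n>2k$. Every conjunct in the definition is valid on $r_n$. For a conjunct $r_k(x_{i_0},\dots,x_{i_k})$, observation (i) gives $i_0=0$, and then (iii) gives $i_\ell\le2\ell<n$ for all $\ell\le k$. By (ii), no non-trivial equality in the definition involves $x_n$ either.

Hence membership in $r_n$ does not depend on the last coordinate. But for $(c,d)\in E^2\setminus\alpha$ we have $(c,\dots,c,c)\in r_n$ and $(c,\dots,c,d)\notin r_n$. This contradiction shows that $r_1,r_3,r_7,r_{15},\dots$ are pairwise inequivalent. ∎

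*Proof of (1)⇒(3).* Suppose that an obstacle $Y$ is a divisor of $X$, by way of a $g$-closed set $Z\subseteq X$ and a surjective morphism $\varphi\colon Z\to Y$. By symmetry, assume that $Y$ is one of $Y_1,\dots,Y_6$.

The restriction homomorphism $K(X)\to K(Z)$ is surjective, since every up-set of $Z$ is the intersection with $Z$ of an up-set of $X$. Also, $a\mapsto a\circ\varphi$ embeds $K(Y)$ into $K(Z)$. So $K(Y)$ is a homomorphic image of a subalgebra of $K(X)$. It remains to find $s,\alpha,\beta$ on $K(Y)$ as in Lemma 1.

Write $a\in K(Y)$ as the string $a(0)a(1)\cdots$. Let $[R_0,R_1,\dots]$ denote the relation
$$\{(a,b)\in K(Y)^2: a(u)\mathrel{R_u}b(u)\text{ for all }u\in Y\},$$
where the symbol $*$ imposes no condition. Use the following data.

| $Y$ | $s$ | $\alpha$ | $\beta$ | $p,\ q$ | $E$ | $w$ |
|---|---|---|---|---|---|---|
| $Y_1$ | $a(0)=a(1)$ | $[=,*]$ | $[*,=]$ | $00,\ 01$ | $\{00,11\}$ | |
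| $Y_2$ | $a(0)\le a(1)$ | $[\le,=]$ | $\alpha^{-1}$ | $00,\ 10$ | $\{01,11\}$ | $11$ |
| $Y_3$ | $a(0)=a(1)$ | $[\ge,\le]$ | $\alpha^{-1}$ | $00,\ 01$ | $\{00,11\}$ | $01$ |
| $Y_4$ | $a(0)=a(1)$ | $[\le,\le,=]$ | $\alpha^{-1}$ | $001,\ 011$ | $\{001,111\}$ | $111$ |
| $Y_5,Y_6$ | $a(0)=a(1)$ | $[\ge,=,\le]$ | $\alpha^{-1}$ | $111,\ 011$ | $\{000,001\}$ | $001$ |

In each row, $s,\alpha,\beta$ are closed under the lattice operations and contain the bounds, and $\alpha,\beta$ are reflexive. The set $s$ is closed under $f$, because $g$ permutes $\{0,1\}$ in $Y_1$ and $Y_3$, while $g(0)=g(1)$ in the other spaces. Each bracketed relation is closed under $f$, because $R_{g(u)}$ is always either equality or the converse of $R_u$.

Condition (a) can be read from the table. In the first row, $\alpha\circ\beta$ is the full relation and $(00,11)\notin\alpha\cup\beta$, so (b) holds. In the other rows, both elements $c\in E$ satisfy $c\mathrel\alpha w$, so $E^2\subseteq\alpha\circ\beta$. In these rows $\alpha$ and $\beta$ are antisymmetric, so neither contains $E^2$. Lemma 1 now shows that (1) fails. ∎

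## 3. Identifying variables: (2)⇒(1)

Call a non-empty relation $r\subseteq A^I$ *$N$-foldable* if, for every $t\in A^I\setminus r$, there is a map $\sigma\colon I\to I$ with at most $N$ values such that
$$x\circ\sigma\in r\ \text{ for all }x\in r,\qquad\text{but}\qquad t\circ\sigma\notin r.$$
Such a relation is defined by a conjunction of $r$-atoms, each with at most $N$ distinct variables. We may take this conjunction to be non-empty: if $r=A^I$, use the atom $r(x_i,\dots,x_i)$.

**Lemma 2.** *Fix a finite set $A$ and $N\ge1$. The finite direct products of $N$-foldable relations on $A$ fall into finitely many equivalence classes.*

*Proof.* Let $M(r)$ be the set of $N$-ary relations defined by a single $r$-atom with variables among $y_1,\dots,y_N$. There are only finitely many possible sets $M(r)$. If $M(r)=M(s)$, then every $r$-atom with at most $N$ distinct variables can be rewritten as an $s$-atom. If $r$ is also $N$-foldable, it is therefore defined by a non-empty conjunction of $s$-atoms.

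Let $R=r_1\times\dots\times r_k$ and $S=s_1\times\dots\times s_\ell$ have $N$-foldable factors. It suffices to show that $R$ and $S$ are equivalent whenever
$$\{M(r_1),\dots,M(r_k)\}=\{M(s_1),\dots,M(s_\ell)\}.$$

By the first paragraph, for every $j$ there is an $s_j$-atom valid on $R$. A tuple $t\notin R$ fails in some factor $r_i$. For an index $j$ with $M(s_j)=M(r_i)$, we can therefore choose the valid $s_j$-atom to be false at $t$. Concatenating the variable lists of the $\ell$ atoms gives an $S$-atom that is valid on $R$ and false at $t$.

Thus $R$ is defined by the $S$-atoms valid on it. By symmetry, $S$ is definable from $R$. ∎

For the rest of this section, let $m$ be odd and $\mathbf A=K(D_m)$. For $a\in A$, let $\bar a$ be the restriction of $a$ to the cycle $\{1,\dots,m\}$. A *constraint* is a formula of one of the following forms, where $i=j$ is allowed:

- **(S)** $\bar x_i=\bar x_j\circ g^k$, where $0\le k<m$;
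- **(T)** $x_i(0)=x_i(m)$;
- **(O)** $\bar x_i=\bar x_j$ and $x_i(0)\le x_j(0)$.

The letters stand for shift, top and order.

**Lemma 3.** *Every compatible relation $r\subseteq A^I$ is the solution set of the constraints valid on it.*

*Proof.* Let $t\in A^I$ satisfy these constraints. We first show that $t$ satisfies every inequality $x_i(u)\le x_j(v)$ that is valid on $r$.

Since $r$ is closed under $f$, the inequality $x_i(g^k u)\le x_j(g^k v)$ is valid for even $k$, and its reverse is valid for odd $k$. For $k\ge1$ we have $g^{k+m}=g^k$, while $k$ and $k+m$ have opposite parity. So the equations
$$x_i(g^k u)=x_j(g^k v)\qquad(k\ge1)$$
are valid on $r$. Together they amount to one constraint (S), so $t$ satisfies them. Note that $g^m$ sends $0$ to $m$ and fixes every other point.

- If $v\ne0$, then $t_i(u)\le t_i(g^m u)=t_j(v)$.
- If $v=0\ne u$, then $x_j(m)=x_i(u)\le x_j(0)$ is valid. So (T) is valid for $j$, and $t_i(u)=t_j(m)=t_j(0)$.
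- If $u=v=0$, then (O) is valid for $i,j$, so $t_i(0)\le t_j(0)$.

We finish with the standard argument for rings of sets (Birkhoff [1]). Identify tuples in $A^I$ with subsets of $I\times D_m$. Then $r$ contains the empty set and the whole set, and is closed under union and intersection. For $w\in t$, let $e_w$ be the least member of $r$ containing $w$. If $w'\in e_w$, then $x(w)\le x(w')$ is valid on $r$, so $w'\in t$. Hence $t=\bigcup_{w\in t}e_w\in r$. ∎

Call two coordinates of $r$ *linked* if some constraint (S) between them is valid on $r$. This is an equivalence relation on the coordinates. Call $r$ *reduced* if no equality $x_i=x_j$ with $i\ne j$ is valid on it.

**Lemma 4.** *Let $r\subseteq A^I$ be a reduced compatible relation in which any two coordinates are linked. Then $r$ is $(m2^m+2)$-foldable.*

*Proof.* Put $i$ and $j$ in the same *class* if $\bar x_i=\bar x_j$ is valid on $r$. Fix one coordinate. Every coordinate is linked to it by one of $m$ shifts, so there are at most $m$ classes.

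Write $i\preceq j$ if (O) is valid for $i,j$. This is a partial order, since $r$ is reduced, and comparable coordinates lie in the same class. Call $j$ a *top* if (T) is valid for $j$. A top $j$ is the greatest element of its class: for $i$ in that class and $x\in r$,
$$x_i(0)\le x_i(m)=x_j(m)=x_j(0).$$

Call $\sigma\colon I\to I$ *admissible* if it maps each class into itself, preserves $\preceq$ and fixes every top. Such a map sends valid constraints to valid constraints. By Lemma 3, $x\circ\sigma\in r$ for all $x\in r$.

Given $t\notin r$, we find an admissible $\sigma$ with at most $m2^m+2$ values such that $t\circ\sigma\notin r$.

*Case 1: $t$ violates a valid constraint* (O), *say for $i\prec j$.* Choose a maximal element of each class, taking one that is $\succeq j$ in the class of $j$. Define
$$\sigma(k)=\begin{cases}
i&\text{if }k\preceq i,\\
j&\text{if }k\preceq j\text{ and }k\not\preceq i,\\
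\text{the chosen element of the class of }k&\text{otherwise.}
\end{cases}$$
This map retracts the class of $j$ onto a chain and is constant on every other class. It is admissible and has at most $m+2$ values. It fixes $i$ and $j$, so $t\circ\sigma$ violates the same constraint.

*Case 2: $t$ satisfies every valid constraint* (O). By Lemma 3, $t$ violates a valid constraint (S) or (T). Split each class into *cells* according to the value of $\bar t_k$. There are at most $m2^m$ cells. Let $\sigma$ send each cell to one of its maximal elements.

Comparable coordinates lie in the same cell, and a top is the greatest element of its cell. Hence $\sigma$ is admissible. Moreover, $\bar t_{\sigma(k)}=\bar t_k$ for every $k$, and $\sigma$ fixes the tops. So $t\circ\sigma$ violates the same constraint as $t$. ∎

*Proof of (2)⇒(1).* Let $r$ be a compatible relation on $K(D_m)$. Deleting a coordinate that duplicates another gives an equivalent compatible relation, so we may assume that $r$ is reduced.

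Every valid constraint involves only mutually linked coordinates. By Lemma 3, $r$ is therefore, up to the order of its coordinates, the direct product of its projections onto the blocks of linked coordinates. Lemma 4 applies to each projection. By Lemma 2, $K(D_m)$ admits only finitely many relations, and by symmetry so does $K(D_m^\partial)$.

Finally, $K(C_m)$ is isomorphic to the subalgebra $\{a:a(0)=a(m)\}$ of $K(D_m)$. Compatible relations on this subalgebra are compatible with $K(D_m)$. If two of them are equivalent over $K(D_m)$, the same formulas show that they are equivalent over the subalgebra. So $K(C_m)$ also admits only finitely many relations. ∎

## 4. Spaces without obstacles: (3)⇒(2)

Assume (3), and let $C$ be the union of the cycles of $g$. Since $X$ is finite and non-empty, $C\ne\varnothing$ and every $g$-orbit enters $C$.

**Step 1: $C\cong C_m$ for some odd $m$.** Suppose that $Z$ is a cycle of even length, and let $z$ be maximal in $Z$. On $Z$, the map $g^2$ is an order-automorphism, so every $g^{2k}(z)$ is maximal in $Z$. Sending these points to $1$ and the other points to $0$ gives a morphism from $Z$ onto $Y_3$, contrary to (3).

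So every cycle has odd length, and some odd power of $g$ is the identity on $C$. That power reverses the order, so $C$ is an antichain. Two distinct cycles would together map onto $Y_1$. Hence $C\cong C_m$ with $m$ odd.

If $X=C$, we are done. Otherwise, the set $T=\{x\in X\setminus C:g(x)\in C\}$ is non-empty.

**Step 2: $T$ has only one element.** Suppose that $x,y\in T$ are distinct. Since $C$ is an antichain, neither of them lies both above a point of $C$ and below a point of $C$. So $C\cup\{x,y\}$ has a linear extension in which $C$ is an interval: put first the points strictly below some point of $C$, then $C$, then the rest.

Collapsing $C$ to a point gives a morphism onto a three-element chain on which $g$ is constant. That space is $Y_4$, $Y_5$ or $Y_4^\partial$, contrary to (3). Write $T=\{x\}$.

**Step 3: up to order reversal, $C\cup\{x\}\cong D_m$.** The point $x$ is comparable with some $c\in C$, since otherwise $x\mapsto0$, $C\mapsto1$ is a morphism onto $Y_2$. For any such $c$, the points $g(x)$ and $g(c)$ are comparable in the antichain $C$, so they are equal. As $g$ is injective on $C$, the point $c$ is unique. By symmetry, assume that $x<c$. Then $C\cup\{x\}\cong D_m$.

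**Step 4: $X=C\cup\{x\}$.** The orbit of any further point would enter $C$ through $x$, so there would be a point $y$ with $g(y)=x$. If $y\le z$ for some $z\in C\cup\{x\}$, then $g(z)\le x<c$ with $g(z)\in C$. This is impossible, since $C$ is an antichain. Hence
$$x\mapsto0,\qquad C\mapsto1,\qquad y\mapsto2$$
is a morphism from $C\cup\{x,y\}$ onto $Y_6$, contrary to (3).

This proves (2) and completes the proof of the theorem. ∎

## References

[1] G. Birkhoff, Rings of sets, *Duke Math. J.* **3** (1937), 443–454.

[2] B. A. Davey, L. T. Nguyen and J. G. Pitkethly, Counting relations on Ockham algebras, arXiv:1501.02404 (2015).

[3] B. A. Davey and J. G. Pitkethly, Counting the relations compatible with an algebra, *Internat. J. Algebra Comput.* **20** (2010), 901–922.

[4] A. Urquhart, Distributive lattices with a dual homomorphic operation, *Studia Logica* **38** (1979), 201–209.
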